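# Lattice points in thin elliptic annuli over $\mathbb F_q[T]$: exact variance, higher moments and limit laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yiasemides estimated the variance of the number of representations by $Ux^2+Vy^2$ in a short interval of $\mathbb F_q[T]$. We determine this variance for every primitive definite binary form and every interval length. The formula is exact except for finitely many of the shortest lengths, where it has a power-saving error. We also compute higher moments for polynomially thin annuli, find the exact law in the saturation regime, and prove a central limit theorem. The field is fixed throughout. One ingredient is a lower bound for sums of square roots of polynomials in positive characteristic, with an exponent polynomial in the number of terms.

## 1. Introduction

### Setting

Let $q$ be a power of an odd prime $p$. Put $A=\mathbb F_q[T]$, $K=\mathbb F_q((1/T))$, $|x|=q^{\deg x}$ and $\mathfrak m=\{x\in K:|x|<1\}$. Write $\operatorname{sgn}x$ for the leading coefficient of $x$. Divisors, and primes $\pi$, are monic. Let
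$$Q(x,y)=a_1x^2+2a_0xy+a_2y^2,\qquad D=a_1a_2-a_0^2,\qquad d=\deg D .$$
We assume that $a_0,a_1,a_2\in A$ have no common factor, and that $Q$ is *definite*, meaning that $-D$ is not a square in $K$. After a change of basis, $Q$ is *reduced*: $|a_0|<|a_1|\le |a_2|$.

Let $r(m)=\#\{v\in A^2:Q(v)=m\}$. For $0\le h\le n$ and a uniformly random monic polynomial $X$ of degree $n$, we study
$$N=N(X;h)=\#\{v\in A^2:|Q(v)-X|<q^h\},\qquad \sigma^2=\operatorname{Var}N .$$

We always assume $T^n\in Q(K^2)$ and $n\ge\deg a_2$. If the first condition fails then $N=0$. If the second fails then all the points counted lie on one line. Put
$$\kappa=\begin{cases}2\sqrt q,& d\text{ odd},\\ q+1,& d\text{ even},\end{cases}\qquad \lambda=\kappa q^{-d/2},\qquad k=n-2h+d-2,$$
$$c_Q=\frac{q-1}{2q}\,\lambda^2\prod_{\pi^e\| D}\Big(1+e\,\frac{|\pi|-1}{|\pi|+1}\Big).$$
The mean of $N$ is $\lambda q^h$. Implied constants may depend on $q$, $Q$, $\varepsilon$ and the order of the moment.

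### Previous results

The best previous result I know is the main theorem of Yiasemides [Y]. It treats $Q=Ux^2+Vy^2$, with $U,V$ monic, coprime and of degrees of opposite parity. It gives:

- an exact formula for $\sigma^2$ when $h\ge n/2$;
- a main term proportional to $q^h(n-2h)$, with error $O(q^h)$, when $3(d+1)\le h\le n/2-O_Q(1)$.

It leaves open the range $h<3(d+1)$ and a window just below $n/2$. It gives no asymptotic formula when $n-2h$ is positive and bounded.

Florea, Lalín, Malik and Sahay [FLMS] later evaluated shifted correlations of $1*\chi$ for characters $\chi$ of prime modulus, which covers the form $x^2+Ty^2$. I know of no earlier result on the higher moments or the limit law of $N$ for fixed $q$.

Over $\mathbb Z$, Bleher and Lebowitz [BL1, BL2] found the variance and conjectured a Gaussian law. Hughes and Rudnick [HR] proved this law for circular annuli whose width tends to zero more slowly than every negative power of the radius. Wigman [W] did so for certain transcendental ellipses.

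### New results

**Theorem 1 (variance).**

(a) *If $h\ge d-1$, then*
$$\sigma^2=2q^{h-1}\sum_{\substack{m\in A\cap T^nDK^{\times2}\\ \deg m\le k}}r(m)^2\,q^{-(k+\deg m)/2}. \tag{1}$$
*The sum is evaluated exactly in §6, as a Taylor coefficient of an explicit rational function. In particular $\sigma^2=0$ for $k<0$, and there is a constant $b_Q$ such that, for $k\ge0$,*
$$\sigma^2=q^h\big(c_Qk+b_Q+O((k+1)^dq^{-k})\big).$$

(b) *If $0\le h\le d-2$, then $\sigma^2=q^h(c_Qk+b_{Q,h})+O(q^{-(1/4-\varepsilon)n})$, with $b_{Q,h}$ given by (15).*

For example, if $Q=x^2+Ty^2$, $n\ge1$ and $0\le h\le n/2$, then
$$\sigma^2=4\,\frac{q-1}{q+1}\,q^h\Big(n-2h+\frac{1-(-q)^{2h-n}}{q+1}\Big). \tag{2}$$

Theorem 1 also corrects the leading constant in [Y]. In the notation used there, the main term is $4(q-1)M(U,V)q^h(n/2-h)$, which is $q$ times the stated one. The factor is lost in Step 2 of Case 3 of that proof, where the free last coordinate of $\boldsymbol\alpha$ is removed.

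For $j\ge2$ put
$$\beta_j=\begin{cases}\min(2^{j-1}-1,\ 41j^4),&p>4j^2,\\ 2^{j-1}-1,&\text{otherwise.}\end{cases}$$
In §5 we define an explicit finite sum $S$ of independent random variables. Its law depends only on $Q$, $k$ and the parity of $h$.

**Theorem 2 (moments).** *Let $j\ge2$, $k\ge0$ and $\beta_jk\le n-d+1$. Then*
$$\mathbb E(N-\lambda q^h)^j=q^{jh/2}\,\mathbb E S^j=\mathfrak g_j\sigma^j+O\big(q^{jh/2-(1/2-\varepsilon)k}\big),$$
*where $\mathfrak g_j$ is the $j$-th moment of the standard Gaussian.*

Thus the third moment is determined for $h\ge n/3+O(1)$, and the fourth for $h\ge 3n/7+O(1)$.

**Theorem 3 (limit laws).**

(a) *If $k\to\infty$ and $k/n\to0$, then $(N-\lambda q^h)/\sqrt{c_Qkq^h}$ converges in law to the standard Gaussian.*

(b) *If $k\ge0$ and $n\ge d+2^{q^{k+1}}k$, then $q^{-h/2}(N-\lambda q^h)$ has exactly the law of $S$.*

(c) *If $n\to\infty$ and $q^h=o(n)$, then $(N-\lambda q^h)/\sigma\to0$ in probability.*

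The range in (a) corresponds to that of [HR]. By (c), statement (a) cannot extend to the whole intermediate regime $h,k\to\infty$. I do not prove a limit law between the ranges (a) and (c).

The polynomial value of $\beta_j$ comes from the next theorem. Kayal and Saha [KS] proved a bound of this kind in characteristic zero. Here the degrees may be arbitrarily large compared with $p$, so the ordinary Wronskian they use can vanish.

**Theorem 4.** *Let $p>4j^2$. Let $x_1,\dots,x_j\in K$, where each $x_i^2$ lies in $A$ and has degree at most $\ell$. If $\sum x_i\ne0$, then $|\sum x_i|\ge q^{-10j^4\ell}$.*

In place of the Hankel matrices of [Y], we use a finite and exact Voronoi formula for $N$. Grouping its frequencies by squarefree part follows Heath-Brown [HB] and [HR].

## 2. Preliminaries

Fix a nontrivial additive character $\psi$ of $\mathbb F_q$. Let $e(x)$ be $\psi$ of the coefficient of $T^{-1}$ in $x$. Normalise Haar measure by $\operatorname{vol}\mathfrak m=1$. Squaring is a measure-preserving bijection of $1+\mathfrak m$, and
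$$\int_{1+\mathfrak m}e(\zeta x)\,d\zeta=0\qquad(|x|\ge1). \tag{3}$$

For $\alpha\in K^\times$, put $\gamma(\alpha)=1$ if $\deg\alpha$ is even. If $\deg\alpha$ is odd, put $\gamma(\alpha)=q^{-1/2}\sum_{z\in\mathbb F_q}\psi(z^2\operatorname{sgn}\alpha)$. Then $|\gamma(\alpha)|=1$ and $\gamma(-\alpha)=\overline{\gamma(\alpha)}$. For $\rho\ge1$,
$$\int_{|\alpha\tau^2|<\rho}e(\alpha\tau^2)\,d\tau=|\alpha|^{-1/2}\gamma(\alpha). \tag{4}$$
Indeed, averaging over $\tau\mapsto\zeta\tau$ with $\zeta\in1+\mathfrak m$ removes the region $|\alpha\tau^2|\ge1$, by (3). On the rest, the integrand is $1$ if $\deg\alpha$ is even. If $\deg\alpha$ is odd, it is $\psi(z^2\operatorname{sgn}\alpha)$, where $z$ is the coefficient of $T^{-(1+\deg\alpha)/2}$ in $\tau$.

For a reduced definite form, the term $2a_0xy$ does not affect the leading term of $Q(x,y)$, and the leading terms of $a_1x^2$ and $a_2y^2$ cannot cancel. There are two cases.

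- If $d$ is odd, the nonzero values of $Q$ on $K^2$ form two square classes, one for each parity of the degree.
- If $d$ is even, all nonzero values have degree $\equiv\deg a_1\pmod 2$. Their leading coefficients are values of an anisotropic binary form over $\mathbb F_q$, which takes each nonzero value $q+1$ times.

It follows that $\operatorname{vol}\{v:Q(v)\in T^n(1+\mathfrak m)\}=\lambda q^n$. Scaling $v$ by $1+\mathfrak m$ then gives
$$\operatorname{vol}\{v:Q(v)\in E\}=\lambda\operatorname{vol}E\qquad\text{for measurable }E\subset T^n(1+\mathfrak m). \tag{5}$$

Let $\chi_2(m)$ be the quadratic character of $\operatorname{sgn}m$. For $\chi\in\{1,\chi_2\}$ and a definite binary form $F$ over $A$, not necessarily primitive, put
$$Z^\chi(F)=\sum_{v\ne0}\chi(F(v))\,u^{\deg F(v)}.$$

**Lemma 5.** *Suppose the determinant of $F$ has degree $d'\equiv d\pmod2$. Then $Z^1(F)$ is a rational function with a simple pole at $u=1/q$, where*
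$$(1-qu)Z^1(F)\to\tfrac12(q-1)\kappa q^{-d'/2}.$$
*If $d$ is odd, it has no other pole in $\mathbb C$. If $d$ is even, its only other pole is a simple one at $-1/q$, and $Z^{\chi_2}(F)$ is a polynomial.*

*Proof.* Reduce $F$ and let $\ell$ be large. If $d$ is odd, there are $(q-1)q^{\ell+(1-d')/2}$ vectors with $\deg F(v)=\ell$. If $d$ is even, there are $(q^2-1)q^{\ell-d'/2}$ for one parity of $\ell$ and none for the other, and their values have equidistributed leading coefficients. ∎

We also have
$$r(m)\ll|m|^\varepsilon\qquad(m\neq0). \tag{6}$$
To see this, note that $a_1Q(x,y)$ is the norm of $a_1x+a_0y+y\sqrt{-D}$. The integral closure of $A$ in $\mathbb F_q(T,\sqrt{-D})$ has finitely many units. Its number of ideals of norm $a_1m$ is at most the number of divisors of $a_1m$.

Finally, we use the standard fact that square roots of elements in distinct square classes of $\mathbb F_q(T)^\times$ are linearly independent over $\mathbb F_q(T)$.

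## 3. An exact Voronoi formula

The definition of $N(X;h)$ makes sense for all $X\in T^n(1+\mathfrak m)$, and it depends only on the polynomial part of $X$. Let $G$ be the Gram matrix of $Q$, and put $B(v,w)=v^{\mathsf T}Gw$.

**Proposition 6.** *For every $X\in T^n(1+\mathfrak m)$,*
$$N(X;h)=\lambda q^h+q^{h-d/2}\sum_{\substack{0\ne m\in A\\ \deg m\le k}}r(m)\sum_{\substack{y\in K\\ y^2=Xm/D}}|y|^{-1/2}\,\gamma\Big(\frac{-D}{2y}\Big)e(y).$$

*Proof.* By Poisson summation,
$$N=\sum_{w\in A^2}I(w),\qquad I(w)=\int_{|Q(v)-X|<q^h}e(v\cdot w)\,dv .$$
By (5), $I(0)=\lambda q^h$.

Let $w\ne0$ and $\xi=G^{-1}w$. Then $v\cdot w=B(v,\xi)$ and $Q(\xi)=m/D$, where $m=Q(w_2,-w_1)$. Put $Y=Xm/D$ and $\eta=q^{h-n}$. Since $\deg m\ge\deg a_1$ and $n\ge\deg a_2$, we have $|Y|\ge1$.

Substitute $s=B(v,\xi)$ and $t=\det(v,\xi)$. The Jacobian has absolute value $|Q(\xi)|$, and $Q(v)Q(\xi)=s^2+Dt^2$. Hence
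$$I(w)=\frac{q^n}{|Y|}\iint_{|s^2+Dt^2-Y|<\eta|Y|}e(s)\,ds\,dt .$$
By definiteness, $|s^2|\le|Y|$ on this region.

Consider first the part where $|Y-s^2|=|Y|$. Translating $s$ by an element of $\mathfrak m$ multiplies $Y-s^2$ by some $\zeta^2$ with $\zeta\in1+\mathfrak m$, because $|Y|\ge1$. The set of allowed $t$ is multiplied by $\zeta$, so its volume is unchanged. Since $e$ is nontrivial on $\mathfrak m$, this part contributes $0$.

On the remaining part, $|Dt^2|<|Y|$ and $s\in y(1+\mathfrak m)$ for a square root $y\in K$ of $Y$. Fix $y$ and $t$, and put $z=Dt^2/Y\in\mathfrak m$. Then $s$ ranges over the ball $|s-y\sqrt{1-z}|<\eta|y|$. The integral over $s$ is $\eta|y|\,e(y\sqrt{1-z})$ if $\eta|y|<1$, and $0$ otherwise. The condition $\eta|y|<1$ is equivalent to $\deg m\le k$.

Now put
$$\tau=t\Big(\frac{2}{1+\sqrt{1-z}}\Big)^{1/2}.$$
The factor multiplying $t$ is a power series in $1+z\mathbb F_p[[z]]$. So $t\mapsto\tau$ is an isometry of the ball $|Dt^2|<|Y|$ onto itself. Also $y\sqrt{1-z}=y-D\tau^2/(2y)$. By (4) with $\rho=|y|$, the root $y$ contributes
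$$\frac{q^n}{|y|^2}\cdot\eta|y|\,e(y)\cdot\Big|\frac yD\Big|^{1/2}\gamma\Big(\frac{-D}{2y}\Big)$$
to $I(w)$. Each $m$ arises from $r(m)$ vectors $w$, and the formula follows. ∎

## 4. Sums of square roots: proof of Theorem 4

Let $\partial_i$ be the Hasse derivatives on $K$, defined by $\partial_iT^a=\binom aiT^{a-i}$. They satisfy the Leibniz rule, the identity $\partial_i\partial_{i'}=\binom{i+i'}i\partial_{i+i'}$, and $|\partial_ix|\le|x|$.

Let $P\ge p$ be a power of $p$, and let $K_P$ be the subfield of $P$-th powers in $K$. Then $1,T,\dots,T^{P-1}$ is a basis of $K$ over $K_P$, and $\partial_i$ is $K_P$-linear for $i<P$. The first lemma is standard in the theory of generalised Wronskians; compare [GV].

**Lemma 7.** *If $x_1,\dots,x_\nu$ are linearly independent over $K_P$ and $\nu\le p$, then $\det(\partial_{i_a}x_b)_{a,b\le\nu}\ne0$ for some $i_1,\dots,i_\nu<\nu P/p$.*

*Proof.* Put $P'=P/p$ and $\mathbf x=(x_1,\dots,x_\nu)$. Let $V_c\subset K^\nu$ be the $K$-span of the vectors $\partial_i\mathbf x$ with $i<cP'$. The matrix $(\partial_iT^a)_{i,a<P}$ is unitriangular, so independence gives $V_p=K^\nu$.

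A binomial coefficient $\binom{i+i'}{i}$ vanishes modulo $p$ when adding $i$ and $i'$ in base $p$ produces a carry. Hence $V_c$ is stable under $\partial_i$ for $i<P'$. Also $\partial_{P'}V_c\subset V_{c+1}$.

If $V_{c+1}=V_c$, then $V_c$ is stable under all $\partial_i$ with $i\le P'$. These operators generate all $\partial_i$ with $i<P$, so $V_c=K^\nu$. Thus $\dim V_c$ increases strictly until it reaches $\nu$, and $V_\nu=K^\nu$. ∎

Now let $x_1,\dots,x_j$ be as in Theorem 4, all nonzero, and put $m_i=x_i^2$. Let $\delta(i,i')$ be the sum of the degrees of the primes dividing $m_im_{i'}$ to an odd power. This satisfies the triangle inequality.

The next lemma uses the Wronskian proof of the many-term $abc$ inequality of Brownawell–Masser [BM] and Voloch [V].

**Lemma 8.** *If $x_i$ and $x_{i'}$ belong to a minimal $K_P$-linearly dependent subfamily, then $\delta(i,i')\le8j\ell/P$.*

*Proof.* Let the subfamily be $x_1,\dots,x_\nu$. The polynomials $x_i^{P+1}=m_i^{(P+1)/2}$ are also minimally dependent over $K_P$. Expanding them in the basis $1,\dots,T^{P-1}$ shows that the relation can be taken over $\mathbb F_q(T^P)$:
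$$\sum_{i\le\nu} c_i^Pm_i^{(P+1)/2}=0,\qquad c_i\in\mathbb F_q(T)^\times .$$

Scale the terms of this relation to polynomials $g_i$ with no common factor. Likewise scale the elements $c_i^2m_i$ to polynomials $n_i$ with no common factor, and put $H=\max\deg n_i$. Then
$$g_i^2=n_i^Pm_i/w,$$
where $w$ is a gcd of the $n_i^Pm_i$. Since the $n_i$ have no common factor, $w$ divides $\prod m_i$. Numbering so that $g_\nu$ has the largest degree, we get
$$\deg g_\nu\ge(PH-j\ell)/2. \tag{7}$$

By Lemma 7, $g_1,\dots,g_{\nu-1}$ have a nonzero Wronskian $W\in A$ with orders less than $E=jP/p$. We have $\deg W\le\sum_{i<\nu}\deg g_i$. Because $\sum g_i=0$, any $\nu-1$ of the $g_i$ have Wronskian $\pm W$. Given a prime $\pi$, omit a term not divisible by $\pi$. This gives
$$v_\pi(W)\ge\sum_{i\le\nu}\big(v_\pi(g_i)-\min(v_\pi(g_i),E)\big).$$
If $\pi\nmid n_i$, then $v_\pi(g_i)\le v_\pi(m_i)/2$. Summing over $\pi$ therefore yields
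$$\deg g_\nu\le\sum_i\sum_\pi\min(v_\pi(g_i),E)\deg\pi\le j(EH+\ell/2).$$

Since $jE<P/4$, comparison with (7) gives $H\le4j\ell/P$. Finally, $n_in_{i'}$ and $m_im_{i'}$ differ by a square factor, so $\delta(i,i')\le2H$. ∎

*Proof of Theorem 4.* We use induction on $j$; the case $j=1$ is clear. If $\delta(i,i')=0$ for some $i\ne i'$, then $x_ix_{i'}\in A$, and we merge these two terms. So assume $\delta(i,i')>0$ for all $i\ne i'$. Then every nonempty subsum is nonzero. Write $\Sigma=\sum x_i$.

Let $\Delta=\max_i\delta(1,i)$, so that $0<\Delta\le2\ell$. The $j$ numbers $\delta(1,i)$ include $0$ and $\Delta$, so they leave a gap longer than $\Delta/j$. Hence the indices split into nonempty sets $I,I'$ with $|I|\le j/2$ and
$$\delta(i,i')>\Delta/j\qquad(i\in I,\ i'\in I').$$
Let $P$ be the least power of $p$ with $P\ge8j^2\ell/\Delta$. Then $P\ge p$. By Lemma 8, no minimal $K_P$-dependent subfamily meets both $I$ and $I'$.

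Put $x_i'=x_1x_i$. Choose $J\subset I$ and $J'\subset I'$ indexing $K_P$-bases of the spans of $(x'_i)_{i\in I}$ and $(x'_i)_{i\in I'}$. The family indexed by $J\cup J'$ is then independent. So there are $z_b\in K_P$ with
$$x_1\Sigma=\sum_{b\in J\cup J'}z_bx_b',\qquad x_1\sum_{i\in I}x_i=\sum_{b\in J}z_bx_b'. \tag{8}$$

Let $W$ be a nonzero Wronskian of this family with orders less than $E=jP/p$. Write $x_b'=f_b\sqrt{e_b}$, with $f_b,e_b\in A$ and $\deg e_b\le\Delta$. The binomial series gives $\partial_ix_b'\in e_b^{-i}\sqrt{e_b}\,A$. Hence, by the minimality of $P$,
$$|W|\ge q^{-jE\Delta}\ge q^{-8j^4\ell}.$$

The derivatives occurring in $W$ are $K_P$-linear. Apply them to the first identity in (8). Since $|x'_b|\le q^\ell$, Cramer's rule gives
$$|z_bx_b'|\le|x_1\Sigma|\,q^{j\ell}/|W|\le|x_1\Sigma|\,q^{9j^4\ell}.$$
By the second identity in (8) and the induction hypothesis,
$$|\Sigma|\ge q^{-9j^4\ell}\Big|\sum_{i\in I}x_i\Big|\ge q^{-9j^4\ell-10(j/2)^4\ell}\ge q^{-10j^4\ell}.\qquad∎$$

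## 5. An independent model

If $k<0$, Proposition 6 gives $N=\lambda q^h$ identically. From now on let $k\ge0$.

We may take $X=T^n\zeta^2$ with $\zeta$ uniform in $1+\mathfrak m$. Let $\mathcal Y$ be the set of $y\in K^\times$ such that $m=Dy^2/T^n$ lies in $A$ and has degree at most $k$. Since $\deg y=(k+\deg m)/2+h+1-d$, Proposition 6 becomes
$$q^{-h/2}(N-\lambda q^h)=\sum_{y\in\mathcal Y}a(y)e(\zeta y),\qquad a(y)=\frac{r(m)\,\gamma(-D/(2y))}{q^{1/2+(k+\deg m)/4}}. \tag{9}$$
We have $|y|\ge1$ whenever $a(y)\ne0$. So (3) confirms that $\mathbb EN=\lambda q^h$.

Let $s$ run over the monic squarefree polynomials with $\deg s\le k$ and $\deg s\equiv k\pmod2$. Let $\omega_s$ be the square root of $T^ns\operatorname{sgn}(D)/D$ with leading coefficient $1$. The $\omega_s$ are linearly independent over $\mathbb F_q(T)$, and
$$\mathcal Y=\{f\omega_s:\ 0\ne f\in A,\ \deg(sf^2)\le k\}.$$

Take independent variables $\theta_s$, each uniform in $\mathfrak m$, and define
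$$S=\sum_sF_s,\qquad F_s=\sum_{\substack{0\ne f\in A\\ \deg(sf^2)\le k}}a(f\omega_s)\,e(f\theta_s).$$
Each $F_s$ has mean zero, and it is real because $a(-y)=\overline{a(y)}$. For $y=f\omega_s$, the element $-D/(2y)$ has leading coefficient $-\operatorname{sgn}D/(2\operatorname{sgn}f)$. Its degree is congruent to $h+1+(k+\deg(sf^2))/2$ modulo $2$. So the law of $S$ depends only on $Q$, $k$ and the parity of $h$.

**Lemma 9.** *Let $j\ge2$ and $\beta_jk\le n-d+1$. Then every nonzero sum of at most $j$ elements of $\mathcal Y$ has absolute value at least $1$.*

*Proof.* Let the sum be $\sum y_i$, with $y_i^2=T^nm_i/D$. Put
$$\alpha=DT^{-n}\Big(\sum y_i\Big)^2=\Big(\sum\pm\sqrt{m_i}\Big)^2 .$$
This is integral over $A$. It has at most $2^{j-1}$ conjugates, each of absolute value at most $q^k$. Taking the norm gives $|\alpha|\ge q^{-(2^{j-1}-1)k}$.

If $p>4j^2$, apply Theorem 4 to $x_i=DT^{-n}y_1y_i$ with $\ell=2k$. Here $x_i^2=m_1m_i$ and $(\sum x_i)^2=m_1\alpha$. This gives $|\alpha|\ge q^{-41j^4k}$.

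Thus $|\sum y_i|^2\ge q^{n-d-\beta_jk}\ge q^{-1}$. The left side is an even power of $q$, so it is at least $1$. ∎

Expand the $j$-th power of (9). Under the hypothesis of Lemma 9, equation (3) gives
$$q^{-jh/2}\,\mathbb E(N-\lambda q^h)^j=\sum_{\substack{y_1,\dots,y_j\in\mathcal Y\\ y_1+\dots+y_j=0}}a(y_1)\cdots a(y_j)=\mathbb ES^j. \tag{10}$$
The second equality holds because $\sum f_i\omega_{s_i}=0$ exactly when $\sum_{i:s_i=s}f_i=0$ for every $s$.

For $j=2$, the hypothesis $k\le n-d+1$ is equivalent to $h\ge d-1$. In that case $\sigma^2=q^h\sum_y|a(y)|^2$, which is (1).

## 6. Evaluation of the variance: proof of Theorem 1(a)

Let $\mathcal C\subset K^\times$ be a square class represented by $Q$ over $K$, and let $\chi\in\{1,\chi_2\}$. Put
$$L_{\mathcal C}(u)=\frac{\sum_{m\in A\cap\mathcal C}r(m)^2u^{\deg m}}{1-qu^2},\qquad L^\chi(u)=\frac{\sum_{m\ne0}\chi(m)r(m)^2u^{\deg m}}{1-qu^2}.$$
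By §2, if $d$ is odd then $L_{\mathcal C}$ is the even or the odd part of $L^1$. If $d$ is even then $L_{\mathcal C}=\frac12(L^1+\chi_2(\mathcal C)L^{\chi_2})$.

Over $K$, the form $Q$ is equivalent to $T^n(x^2+Dy^2)$, so it represents $T^nD$. By (9),
$$\mathbb ES^2=2q^{-k-1}[u^k]L_{\mathcal C}(u),\qquad\mathcal C=T^nDK^{\times2}. \tag{11}$$

For $f\mid D$, let $\Lambda_f=\{v\in A^2:Gv\equiv0\bmod f\}$, and let $Q_f$ be the restriction of $Q$ to $\Lambda_f$. The Smith normal form of $G$ is $\operatorname{diag}(1,D)$. So $\Lambda_f$ has index $|f|$, and the determinant of $Q_f$ has degree $d+2\deg f$.

**Proposition 10.** *With $\mu$ the Möbius function,*
$$L^\chi(u)=\frac1{q-1}\sum_{f\mid D}\frac{\Big(\sum_{g\mid f}\mu(f/g)\,u^{-\deg g}Z^\chi\big(gx^2+\frac Dgy^2\big)\Big)\Big(\sum_{t\mid f}\mu(t)\,u^{2\deg t}Z^\chi(Q_{f/t})\Big)}{\prod_{\pi\mid f}(1-u^{2\deg\pi})}.$$

*Proof.* Write a pair of vectors as $(v+w,v-w)$. The two vectors have the same value of $Q$ exactly when $B(v,w)=0$, and this value is then $Q(v)+Q(w)$. An orthogonal pair $(v,w)\ne(0,0)$ determines a unique line in $\mathbb F_q(T)^2$ that contains $v$ and is orthogonal to $w$.

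Let $z$ be one of the $q-1$ primitive vectors on such a line. Write $Gz=(z_1,z_2)$ and $g=g(z)=\gcd(z_1,z_2)$. Then $g\mid D$. The vector $z'=(z_2,-z_1)/g$ is primitive and orthogonal to $z$, and $Q(z')=DQ(z)/g^2$. The pairs belonging to this line are $(xz,yz')$ with $(x,y)\in A^2\setminus\{0\}$, and
$$Q(xz)+Q(yz')=\frac{Q(z)}g\Big(gx^2+\frac Dgy^2\Big).$$
Therefore
$$(1-qu^2)L^\chi=\frac1{q-1}\sum_{g\mid D}u^{-\deg g}Z^\chi\Big(gx^2+\frac Dgy^2\Big)\sum_{\substack{z\text{ primitive}\\ g(z)=g}}\chi(Q(z))u^{\deg Q(z)}.$$

The indicator of $g(z)=g$ is $\sum_{f:\,g\mid f\mid D}\mu(f/g)\mathbf 1_{z\in\Lambda_f}$. Also $tv\in\Lambda_f$ exactly when $v\in\Lambda_{f/(f,t)}$. So the sum over primitive $z\in\Lambda_f$ equals
$$\sum_{t\text{ monic}}\mu(t)u^{2\deg t}Z^\chi(Q_{f/(f,t)})=\frac{1-qu^2}{\prod_{\pi\mid f}(1-u^{2\deg\pi})}\sum_{t\mid f}\mu(t)u^{2\deg t}Z^\chi(Q_{f/t}).$$
Substituting this proves the formula. ∎

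By Lemma 5, $L^1$ has a double pole at $u=1/q$, where
$$(1-qu)^2L^1(u)\to\frac{(q-1)\lambda^2}4\sum_{f\mid D}\prod_{\pi\mid f}\frac{(1-|\pi|^{-1})^2}{1-|\pi|^{-2}}=\frac{q\,c_Q}2 .$$
So the principal part at $1/q$ has $\ell$-th Taylor coefficient $\frac12q^{\ell+1}(c_Q\ell+b_Q)$. This defines $b_Q$.

If $d$ is odd, all other poles of $L^1$ are roots of unity, with multiplicity at most $d$. If $d$ is even, $L^1$ is an even or an odd function and has one further pole, at $-1/q$. This pole doubles the main term in the degrees that occur. In that case $L^{\chi_2}$ has poles only at roots of unity, again with multiplicity at most $d$.

In both cases, for $\ell\ge0$ of the same parity as the degrees in $\mathcal C$,
$$[u^\ell]L_{\mathcal C}=\tfrac12q^{\ell+1}(c_Q\ell+b_Q)+O((\ell+1)^d). \tag{12}$$
Together with (10) and (11), this proves Theorem 1(a). ∎

For $Q=x^2+Ty^2$ we have $Z^1(Q)=(q-1)/(1-qu)$ and $Z^1(Q_T)=uZ^1(Q)$. Hence
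$$L^1(u)=\frac{2(q-1)}{(1-qu)^2(1+u)},$$
and (2) follows.

## 7. Proofs of Theorems 2 and 3

*Proof of Theorem 2.* The first equality is (10). By (6) and (9),
$$|a(f\omega_s)|\ll q^{(\varepsilon-1/4)k}|s|^{-1/4}|f|^{-1/2}.$$
Sum over $|f|^2\le q^k/|s|$. Allowing $\varepsilon$ to change from line to line, we get
$$\|F_s\|_\infty\ll q^{\varepsilon k}|s|^{-1/2},\qquad\mathbb EF_s^2\ll q^{(\varepsilon-1/2)k}|s|^{-1/2}.$$
So, for each fixed $i\ge3$,
$$\sum_s\mathbb E|F_s|^i\ll q^{(\varepsilon-1/2)k}\sum_s|s|^{-1}\ll q^{(\varepsilon-1/2)k}.$$

The $i$-th cumulant of $F_s$ is $O(\mathbb E|F_s|^i)$, and cumulants of independent variables add. Thus each cumulant of $S$ of order at least $3$ is $O(q^{(\varepsilon-1/2)k})$. The first cumulant is $0$. The second is $c_Qk+O(1)$, by (11) and (12). Expressing moments in terms of cumulants gives
$$\mathbb ES^j=\mathfrak g_j(\mathbb ES^2)^{j/2}+O(q^{(\varepsilon-1/2)k}).$$
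Since $\beta_j\ge\beta_2$, we also have $\sigma^2=q^h\mathbb ES^2$. ∎

*Proof of Theorem 3.* (a) For each fixed $j$, the hypothesis of Theorem 2 eventually holds, and $\sigma^2\sim c_Qkq^h$. So all moments converge to those of the Gaussian, which is determined by its moments.

(b) There are fewer than $q^{k+1}$ values of $s$. By collecting terms with the same $s$, any sum of elements of $\mathcal Y$ can be rewritten as a sum of fewer than $q^{k+1}$ of them. By Lemma 9 with $j=q^{k+1}$, every nonzero such sum has absolute value at least $1$. Hence (10) holds for moments of all orders. Both random variables are bounded, so their laws agree.

(c) Since $N\ge0$, we have $\mathbb E|N-\lambda q^h|\le2\lambda q^h$. Theorem 1, whose part (b) is proved below, gives $\sigma^2\sim c_Qnq^h$. So $\mathbb E|N-\lambda q^h|=o(\sigma)$. ∎

## 8. The thinnest annuli: proof of Theorem 1(b)

We follow Estermann's approach to the additive divisor problem [E]. We use the Weil bound [B, Lemma A.13], also stated in [FLMS, §2]:
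$$\Big|\sum_{\substack{x\bmod M\\ (x,M)=1}}e\Big(\frac{\alpha x+\beta\bar x}M\Big)\Big|\le2^{\omega(M)}|M|^{1/2}|(\alpha,\beta,M)|^{1/2}. \tag{13}$$
Here $\omega(M)$ is the number of primes dividing $M$. Denote the sum by $\operatorname{Kl}(\alpha,\beta;M)$.

For fixed $C\ne0$, the Ramanujan sums $\mathfrak r_t(C)=\operatorname{Kl}(C,0;t)=\sum_{g\mid(t,C)}\mu(t/g)|g|$ are bounded. Put
$$\mathfrak S(C)=\sum_{t\text{ monic}}\mathfrak r_t(C)\,\frac{|(t,D)|}{|t|^2}.$$

**Proposition 11.** *For fixed $0\neq C\in A$,*
$$\mathbb E\,r(X)r(X+C)=\lambda^2\mathfrak S(C)+O_C(q^{-(1/4-\varepsilon)n}).$$

For $Q=x^2+Ty^2$ and monic $C$, this is contained in [FLMS].

*Proof.* Let $n$ be large and put $R=q^{n/2}$. We have $Q(v)-Q(w)=B(v+w,v-w)$. By the Smith normal form, a change of variables in $GL_4(A)$ turns this into
$$\Phi=x_1x_2-Dy_1y_2 .$$
Let $\Omega\subset K^4$ be the set defined by $Q(v),Q(w)\in T^n(1+\mathfrak m)$, in the coordinates $(x_1,x_2,y_1,y_2)$. Its points have size $O(R)$. It is invariant under translations of size at most a small constant times $R$. We must count the points of $\Omega\cap A^4$ with $\Phi=C$. Those with $y_1=0$ number $O(R)$.

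*Slices.* For $y\in K^\times$ put
$$\mathcal B(y)=\Big\{(x_1,x_2)\in K^2:\Big(x_1,x_2,y,\frac{x_1x_2}{Dy}\Big)\in\Omega\Big\},\qquad J(y)=\frac{\operatorname{vol}\mathcal B(y)}{|Dy|}.$$
The set $\mathcal B(y)$ is empty unless $|y|\ll R$. On it, $|x_i|\ll R$ and $|x_1x_2|\ll R|y|$. Hence $J(y)\ll R\log(2+R/|y|)$.

For a small constant $\delta\in q^{\mathbb Z}$, the translation invariance of $\Omega$ has two consequences:

- $\mathcal B(y)$ is a disjoint union of squares of side $\delta|y|$;
- $J(\zeta y)=J(y)$ when $|\zeta-1|<\delta$, as one sees by replacing $x_1$ with $\zeta x_1$.

We also have
$$\int_KJ(y)\,dy=\lambda^2q^n. \tag{14}$$
Indeed, for small $\eta\in q^{\mathbb Z}$, the subset of $\Omega$ where $|\Phi|<\eta$ has volume $\lambda^2q^n\eta$, by (5). Its slice at $y_1=y$ has volume $\eta J(y)$ when $|y|\ge\eta$. Its part with $|y_1|<\eta$ satisfies $|x_1x_2|\ll\eta R$, so it has volume $o(\eta)$ as $\eta\to0$. This proves (14).

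*Counting in a slice.* Fix $0\ne y\in A$ and put $M=Dy$. Since $|C/M|=O(1)$, the solutions with $y_1=y$ correspond to the points of $\mathcal B(y)\cap A^2$ with $x_1x_2\equiv C\bmod M$.

There are $O(nR/|y|)$ squares in $\mathcal B(y)$. If $\delta|y|\ge1$, detect each square by additive characters modulo $M$. Only the boundedly many frequencies with $|\alpha|,|\beta|<|D|/\delta$ occur. Sorting by $t=(x_1,M)$ gives
$$\sum_{x_1x_2\equiv C\ (M)}e\Big(\frac{\alpha x_1+\beta x_2}M\Big)=\sum_{t\mid(\beta,C,M)}|t|\operatorname{Kl}\Big(\alpha,\frac{\beta C}{t^2};\frac Mt\Big).$$
For $(\alpha,\beta)\ne(0,0)$, this is $O(|y|^{1/2+\varepsilon})$ by (13). For $\alpha=\beta=0$, orthogonality shows that it equals $|M|\sum_{t\mid M}\mathfrak r_t(C)/|t|$. So the slice contains
$$J(y)\sum_{t\mid Dy}\frac{\mathfrak r_t(C)}{|t|}+O\big(nR|y|^{-1/2+\varepsilon}\big)$$
solutions. This estimate is trivially true when $\delta|y|<1$. The errors sum to $O(R^{3/2+2\varepsilon})$.

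*Summing the main terms.* Put $t'=t/(t,D)$, so that $t\mid Dy$ means $t'\mid y$. Only $|t|\ll R$ can contribute. In the region $|y|\ge|t'|/\delta$, the function $J$ is constant on cosets of $t'\mathfrak m$, and each coset contains exactly one point of $t'A$. Bounding the remaining region trivially gives
$$\sum_{0\ne y\in t'A}J(y)=\frac1{|t'|}\int_KJ(y)\,dy+O(nR).$$
Multiply by $\mathfrak r_t(C)/|t|$, sum over $|t|\ll R$, and complete the series. By (14), the result is $\lambda^2q^n\mathfrak S(C)+O(n^2R)$. Dividing by $q^n$ proves the proposition. ∎

To finish, take $\mathcal C=T^nK^{\times2}$. Since $r(c^2m)=r(m)$ for $c\in\mathbb F_q^\times$, equation (12) gives
$$\mathbb E\,r(X)^2=\frac{2q^{-n}}{q-1}\,[u^n]\big((1-qu^2)L_{\mathcal C}\big)=c_Qn+b_Q+\frac{2c_Q}{q-1}+O((n+1)^dq^{-n}).$$
Also $\mathbb EN^2=q^h\sum_{|C|<q^h}\mathbb E\,r(X)r(X+C)$. For $h\le d-2$ there are boundedly many shifts $C$. So Proposition 11 proves Theorem 1(b), with
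$$b_{Q,h}=b_Q+c_Q\Big(2h+2-d+\frac2{q-1}\Big)+\lambda^2\Big(\sum_{0<|C|<q^h}\mathfrak S(C)-q^h\Big). \tag{15}$$
∎
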